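\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\mathrm{gr}}

\title[The smallest groups with non-injective cycle map]{The smallest finite groups with non-injective cycle map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $p$ be a prime. We show that the least order of a finite group $G$ for which the cycle map $CH^2BG/p\to H^4(BG;\F)$ is not injective is $p^4$ for $p\geq 5$ and $p^5$ for $p=2,3$. This disproves, at every odd prime, Kameko's conjecture that the answer is $p^{p+3}$. We also determine the kernel of the mod $p$ cycle map, in all degrees, for every $p$-group of order at most $p^4$. For odd $p$, we find the least order in each codimension.
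\end{abstract}
\maketitle

\section{Introduction}\label{section:1}

Algebraic cycles on a smooth complex variety have classes in ordinary cohomology, and this defines the cycle map on the Chow ring. In \cite{totaro-1999}, Totaro constructed the Chow ring $CH^*BG$ of the classifying space of a complex linear algebraic group $G$. We write $\Ch^*(G)=CH^*BG/p$ and $H^*(G)=H^*(BG;\F)$, and we study the kernel
\[
\K^i(G)=\ker\bigl(cl:\Ch^i(G)\to H^{2i}(G)\bigr)
\]
of the mod $p$ cycle map. It is zero for $i\leq 1$. In \cite[Chapter 15]{totaro-2014}, Totaro found a group of order $p^{2p+1}$ with $\K^2\neq 0$. Kameko \cite[Theorem 1.1]{kameko-2017} lowered the order to $p^{p+3}$, and conjectured that $\K^2(G)=0$ for every $p$-group $G$ of smaller order \cite[Conjecture 1.3]{kameko-2017}.

We determine the least order. Its exponent does not grow with $p$.

\begin{theorem}\label{theorem:1.1}
The least order of a finite group $G$ for which $cl:CH^2BG/p\to H^4(BG;\F)$ is not injective is
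\[
p^4\quad\text{for } p\geq 5,\qquad p^5\quad\text{for } p=2,3.
\]
For every finite group of smaller order, the mod $p$ cycle map is injective in all degrees.
\end{theorem}

So Kameko's conjecture holds only for $p=2$. Two groups are responsible. For $p\geq 5$, let $P$ be the group of order $p^4$ generated by $\langle v_1,v_2,v_3\rangle\cong(\Z/p)^3$ and an element $s$ with
\[
sv_1s^{-1}=v_1v_2,\qquad sv_2s^{-1}=v_2v_3,\qquad s^p=v_3 .
\]
For odd $p$, let $Q$ be the quotient of the Heisenberg group over $\Z/p^2$ by its central subgroup of order $p$. Its order is $p^5$.

\begin{theorem}\label{theorem:1.2}
Let $G$ be a $p$-group of order at most $p^4$. Then $\K^*(G)=0$, unless $p\geq 5$ and $G\cong P$. The kernel $\K^*(P)$ is a free $\F[c_p]$-module with one generator in each of the degrees $2,4,\dots,p-1$, where $c_p$ is the top Chern class of a faithful representation of dimension $p$.
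\end{theorem}

The generator of $\K^2(P)$ is a product of two first Chern classes.

\begin{theorem}\label{theorem:1.3}
For every odd prime $p$ and every $i\geq 2$, we have $\K^i(Q)\neq 0$.
\end{theorem}

By the transfer, $\K^*(G)$ injects into $\K^*$ of a Sylow $p$-subgroup of $G$. Hence Theorem~\ref{theorem:1.1} follows from these two theorems and, for $p=2$, from Totaro's result that $\K^2(2^{1+4}_+)\neq 0$ \cite[Theorem 15.13]{totaro-2014}. For odd primes, the same argument settles every codimension.

\begin{corollary}\label{corollary:1.4}
Let $p$ be odd and $i\geq 2$. The least order of a finite group $G$ with $\K^i(G)\neq 0$ is $p^4$ if $p\geq 5$ and $i$ is congruent modulo $p$ to one of $2,4,\dots,p-1$. In all other cases it is $p^5$.
\end{corollary}

Many cases of the vanishing statement in Theorem~\ref{theorem:1.2} were known. Yagita \cite{yagita-2012} computed the Chow rings of the nonabelian groups of order $p^3$. Totaro \cite[Chapters 13 and 14]{totaro-2014} treated the groups of orders $16$ and $81$, and $13$ of the $15$ groups of order $p^4$ for $p\geq 5$. The group $P$ is one of the two that he left open. Our proof covers all these groups at once. It uses Totaro's detection theorem, but not the earlier computations. We also use the device of enlarging the center of a $p$-group to a circle, which goes back to Huebschmann and Kropholler and was developed by Leary \cite{leary-1991,leary-1992}.

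In Section~\ref{section:2}, we reduce the problem to codimension less than $p$. In Section~\ref{section:3}, we introduce two one-dimensional groups $\Gamma$, and in Section~\ref{section:4} we compare their Chow rings with their cohomology. Section~\ref{section:5} computes $\K^*(P)$, Section~\ref{section:6} completes the proof of Theorem~\ref{theorem:1.2}, and Section~\ref{section:7} proves Theorem~\ref{theorem:1.3}.

\section{Reduction to small codimension}\label{section:2}

We use the following standard facts; see \cite[Chapter 2]{totaro-2014}. The group $CH^1BG$ is the character group of $G$. We write characters additively and identify them with their first Chern classes. If $A$ is diagonalizable with character group $M$, then $\Ch^*(A)$ is the symmetric algebra $S^*(M/p)$, it injects into $H^*(A)$, and $\Ch^*(A\times G)=\Ch^*(A)\otimes\Ch^*(G)$. Transfers from subgroups of finite index commute with $cl$ and satisfy the projection and double coset formulas.

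If $G$ is the kernel of a surjective character $e:\Gamma\to\Gm$, then $BG$ is a principal $\Gm$-bundle over $B\Gamma$. Hence
\begin{equation}\label{equation:2.1}
\Ch^*(G)=\Ch^*(\Gamma)/(e),
\end{equation}
and we have the Gysin sequence
\begin{equation}\label{equation:2.2}
H^{m-2}(\Gamma)\xrightarrow{\ e\ }H^m(\Gamma)\longrightarrow H^m(G)\xrightarrow{\ \delta\ }H^{m-1}(\Gamma).
\end{equation}

In the next statement, the superscript $\leq n$ denotes the quotient by the elements of degree greater than $n$.

\begin{theorem}[Totaro {\cite[Theorem 12.7]{totaro-2014}}]\label{theorem:2.1}
Let $G$ be a finite $p$-group with a faithful complex representation of dimension $m$ and with center of rank $k$. The multiplication maps $E\times C_G(E)\to G$, where $E$ runs over the elementary abelian subgroups, induce an injection
\[
\Ch^*(G)\to\prod_E\Ch^*(E)\otimes\Ch^{\leq m-k}(C_G(E)).
\]
\end{theorem}

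We apply it in the usual way; compare \cite[Corollary 2.22]{ziegler-2026}.

\begin{lemma}\label{lemma:2.2}
Let $G$ be a nonabelian $p$-group of order at most $p^4$, and let $Z$ be the largest elementary abelian subgroup of its center. The multiplication map $\mu:Z\times G\to G$ induces an injection
\[
\K^*(G)\to\Ch^*(Z)\otimes\K^{\leq p-1}(G).
\]
\end{lemma}

\begin{proof}
The group $G$ has an abelian subgroup of index $p$, so its irreducible representations have dimension $1$ or $p$. If its center is cyclic, one of them is faithful. Otherwise $|G|=p^4$, the center is $Z\cong(\Z/p)^2$, and $[G,G]$ has order $p$. An irreducible representation $V$ of dimension $p$ is then trivial on a unique subgroup $Z_0\subset Z$ of order $p$, and $Z_0\neq[G,G]$. Choose a character $\chi$ of $G$ that is nontrivial on $Z_0$. Then $V\oplus\chi$ is faithful. In both cases $m-k=p-1$.

The centralizer of a noncentral element has order at most $p^3$ and center of order at least $p^2$, so it is abelian. Therefore the factors in Theorem~\ref{theorem:2.1} with $E$ noncentral vanish on $\K^*(G)$. The remaining ones factor through the one with $E=Z$. Finally, $\mu^*\K^*(G)\subset\K^*(Z\times G)=\Ch^*(Z)\otimes\K^*(G)$.
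\end{proof}

Since $\K^{\leq 1}=0$, this proves Theorem~\ref{theorem:1.2} for $p=2$. From now on, $p$ is odd.

\section{Subgroups of $GL(p)$}\label{section:3}

Let $\xi=\exp(2\pi i/p)$ and $V=\mathbb{C}^p$. Let $T\subset GL(V)$ be the diagonal torus, $\Gm\subset T$ the group of scalars, and $C=\langle g\rangle$ the group generated by the cyclic permutation matrix. The character group of $T$ is $\Z[C]$. Put
\[
D=g-1,\qquad N=1+g+\dots+g^{p-1},\qquad I=D\,\Z[C].
\]
As $C$-modules, $I$ and all its positive powers are isomorphic to $\Z[\xi]$.

Let $r$ be $2$ or $3$. Let $A\subset T$ be the subgroup with character group $M=\Z[C]/I^r$, and put
\[
\Gamma=\Gamma_r=A\rtimes C\subset GL(V).
\]
We write $z\in M$ for the class of $1$. Then $M=\Z z\oplus M_0$, where $M_0=I/I^r\cong\F[D]/(D^{r-1})$, and $L=M/p$ is $\F[D]/(D^r)$. So $A\cong\Gm\times(\Z/p)^{r-1}$, and as $C$-algebras
\[
\Ch^*(A)=S^*L,\qquad H^*(A)=\Lambda^*M_0\otimes S^*L,
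\]
with $M_0=H^1(A)$. We write $\tr$ for the transfer from $A$ to $\Gamma$. It factors through the coinvariants $(S^*L)_C=S^*L/DS^*L$.

The group $M^C$ is generated by $Nz$ and $b=D^{r-1}z$. Hence the character group of $\Gamma$ has three generators: the character $a$ of $\Gamma/A$ with $a(g)=\xi$, the extension of $b$ that is trivial on $C$, again called $b$, and the determinant
\[
c_1=c_1(V)=\tr(z).
\]
We also put $c_p=c_p(V)$. The projection formula shows that $a$ annihilates all transfers. In particular $ac_1=0$. From $N=\sum_{k=1}^p\binom{p}{k}D^{k-1}$, we get in $M$
\begin{equation}\label{equation:3.1}
c_1|_A=Nz=\begin{cases}pz&\text{if } r<p,\\ 3z+b&\text{if } r=p=3.\end{cases}
\end{equation}

\begin{lemma}\label{lemma:3.1}
Let $G$ be a nonabelian $p$-group of order at most $p^4$ with cyclic center, and let $B$ be an abelian subgroup of index $p$. Then $G$ is isomorphic to the kernel of a surjective character $e$ of $\Gamma_2$ or $\Gamma_3$, with $B=G\cap A$. In the case of $\Gamma_3$, we may take $e=c_1-\lambda a-\nu b$ with $\lambda,\nu\in\F$.

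If $p\geq 5$ and $\lambda\neq 0$, the kernel of $c_1-\lambda a$ on $\Gamma_3$ is isomorphic to $P$.
\end{lemma}

\begin{proof}
Embed $G$ in $GL(V)$ by a faithful irreducible representation, which is induced from $B$. In a suitable basis, $B\subset T$ and some element of $G$ is a scalar multiple of $g$. The index of $Z(G)=G\cap\Gm$ in $B$ is $p^{r-1}$ with $r=2$ or $3$. So the characters of $T$ that are trivial on $\Gm B$ form a submodule of index $p^{r-1}$ in $I\cong\Z[\xi]$. The only such submodule is $I^r$. Thus $\Gm B=A$, $\Gm G=\Gamma$, and $\Gamma/G=\Gm/Z(G)\cong\Gm$. This gives $e$. If $r=3$, then $|Z(G)|=p$, so we may take $e$ to agree with $c_1$ on the scalars.

Now let $p\geq5$ and $G=\ker(c_1-\lambda a)\subset\Gamma_3$ with $\lambda\neq0$. By \eqref{equation:3.1}, $G\cap A$ is the elementary abelian group dual to $L$, on which $g$ acts with a single Jordan block. The group $G$ contains a scalar multiple $s$ of $g$ with $s^p=\xi^\lambda$. This element $s^p$ generates the fixed subgroup of $G\cap A$, so it is the last vector $v_3$ of a Jordan basis $v_1,v_2,v_3$.
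\end{proof}

The next lemma uses the stratification method, as in \cite{vistoli-2007}.

\begin{lemma}\label{lemma:3.2}
As an $\F[c_p]$-module, $\Ch^*(\Gamma)$ is generated by $\tr(S^*L)$ and the monomials in $a$ and $b$.
\end{lemma}

\begin{proof}
We identify $CH^*B\Gamma$ with the equivariant Chow ring $CH^*_\Gamma V$. Let $V^\circ$ be the open $T$-orbit. Since $I^r\cong I$, the torus $V^\circ/A=T/A$ is $C$-equivariantly isomorphic to $T/\Gm$, an open subset of $\mathbb{P}(V)$. By the projective bundle theorem, $CH^*_\Gamma V^\circ=CH^*_C(T/A)$ is generated in degree one. Hence it is generated by the images of $a$, $b$ and $c_1=\tr(z)$.

The kernel of restriction to $V^\circ$ is generated by irreducible cycles supported on the complement. Those supported at the origin give multiples of $c_p$. The $T$-orbits other than $\{0\}$ and $V^\circ$ are permuted freely by $C$. So a cycle whose generic point lies over these orbits is the push-forward of an $A$-equivariant cycle, that is, a transfer. Transfers form an ideal, and the lemma follows by induction on the degree.
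\end{proof}

Next we attach a polynomial to each cohomology class. Choose $h\in A$ with $b(h)=\xi$ and $\det h=1$. For $0\leq j\leq p-1$ we have $(h^jg)^p=1$, so $g\mapsto h^jg$ defines a section $s_j:C\to\Gamma$. Let $x_a,x_b\in H^1(\Gamma)$ be the classes corresponding to $a,b$. Then $s_j^*b=ja$ and $s_j^*x_b=jx_a$. We identify each $H^m(C)$ with $\F$ by means of the basis $a^k$, $x_aa^k$. For $u\in H^m(\Gamma)$, let $f_u\in\F[t]$ be the polynomial of degree at most $p-1$ with
\[
f_u(j)=s_j^*(u)\qquad(0\leq j\leq p-1).
\]
We have $f_{au}=f_u$, and $f_u=0$ if $u$ is a transfer. For $k\leq p-1$, the classes $a^lb^k$ and $x_ba^lb^{k-1}$ have polynomial $t^k$.

We also need some invariant theory for $r=3$. Put $y=Dz$, so that $S=S^*L=\F[z,y,b]$ with $Dy=b$. Let $x_y,x_b\in H^1(A)$ correspond to $y,b\in M_0$. The elements
\[
q=y^2-2bz-by,\qquad \omega=x_bx_y,\qquad \theta=x_yb-x_by
\]
are $C$-invariant. The class $\theta$ is the Bockstein of $\omega$, and $x_b\theta=\omega b$. Put $R=\F[b,q]$, and write $R_m=R\cap S^mL$. The description of $S^C$ below goes back to Dickson.

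\begin{lemma}\label{lemma:3.3}
Let $r=3$.
\begin{enumerate}
\item For $m\leq p-2$, we have $R_m\cap DS=bR_{m-1}$.
\item For $m\leq p-1$, we have $(S^mL)^C=R_m$. The $\F[C]$-modules $S^{p-2}L$ and $S^{p-1}L$ are free.
\item For $m\leq p-2$, we have $H^{2m+1}(A)^C=x_bR_m+\theta R_{m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $bR=D(yR)$, it suffices to show that $q^k\notin DS$ for $2k\leq p-3$. The form $q$ is nondegenerate and invariant, so its Laplace operator $\Delta$ commutes with $C$. In three variables, $\Delta q^k=2k(2k+1)q^{k-1}$. Thus $\Delta^kq^k=(2k+1)!\neq0$, whereas $\Delta^k$ vanishes on $DS^{2k}L$.

(2) We use induction on $m$. Let $\phi$ be an invariant of degree $m<p$. Modulo $b$, it is invariant under $z\mapsto z+y$, so it is congruent to $\lambda y^m$ for some $\lambda\in\F$. If $m=2k$, then $\phi-\lambda q^k$ is $b$ times an invariant. If $m=2k+1$, write $\phi=\lambda yq^k+b\psi$. Applying $D$ gives $\lambda q^k=-D\psi$. By (1), $\lambda=0$, and so $\psi$ is invariant. This proves the first assertion. It shows that $S^{p-2}L$ and $S^{p-1}L$ have $(p-1)/2$ and $(p+1)/2$ Jordan blocks. Their dimensions are $p$ times these numbers, so they are free.

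(3) The class $x_y\phi+x_b\psi$ is invariant if and only if $D\phi=0$ and $\phi=-D\psi$. Then $\phi=b\rho$ with $\rho\in R$, by (1) and (2). Subtracting $\theta\rho$ leaves an element of $x_bR$.
\end{proof}

\section{The cohomology of $B\Gamma$}\label{section:4}

The goal of this section is the following proposition. Once (1) is proved, we regard $\Ch^n(\Gamma)$ as a subspace of $H^{2n}(\Gamma)$ for $n\leq p-1$.

\begin{proposition}\label{proposition:4.1}
Let $1\leq n\leq p-1$.
\begin{enumerate}
\item We have $\K^n(\Gamma)=0$, and the transfer and the monomials give an isomorphism
\[
(S^nL)_C\oplus\F\{a^n,a^{n-1}b,\dots,b^n\}\cong\Ch^n(\Gamma).
\]
\item A class $u\in H^{2n}(\Gamma)$ lies in $\Ch^n(\Gamma)$ if and only if $u|_A\in S^nL$.
\item If $r=2$, then $u\mapsto f_u$ is injective on $H^{2n-1}(\Gamma)$.
\item If $r=3$ and $n\geq 2$, then restriction maps $H^{2n-2}(\Gamma)$ onto
\[
(H^{2n-2}(A)/S^{n-1}L)^C=\omega R_{n-2}.
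\]
\item If $r=3$, there is a class $u\in H^{2p-4}(\Gamma)$ with $\deg f_u=p-1$.
\end{enumerate}
\end{proposition}

To prove it, we filter the cochains of $BA$. The group $\Gamma$ acts on the contractible space $ET=(\mathbb{C}^\infty-\{0\})^p$. Let $\mathcal{C}$ be the mod $p$ singular cochain complex of $Y=ET/A$. It is a complex of $\F[C]$-modules, with cohomology $H^*(A)$ and hypercohomology $H^*(C;\mathcal{C})=H^*(\Gamma)$. Put
\[
U=\F[C]=H^2(BT;\F),\qquad J=I^r/pI^r=H^1(T/A;\F).
\]
The natural map $J\to U$ has kernel isomorphic to $M_0$ and cokernel $L$.

\begin{lemma}\label{lemma:4.2}
There is an exhaustive increasing filtration of $\mathcal{C}$ by $C$-subcomplexes $W_n$ such that $W_{-1}$ is acyclic and $\gr_n=W_n/W_{n-1}$ is equivariantly quasi-isomorphic to the Koszul complex
\begin{equation}\label{equation:4.1}
\Lambda^nJ\to U\otimes\Lambda^{n-1}J\to\dots\to S^nU,
\end{equation}
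placed in degrees $n,\dots,2n$. The complex $W_n$ has no cohomology above degree $2n$, and $H^{2n}(W_n)=S^nL\subset H^{2n}(A)$. Moreover,
\begin{align*}
H^m(C;W_n)&=H^m(\Gamma)\quad\text{for } m<2n,\\
H^{2n}(C;W_n)&=\{u\in H^{2n}(\Gamma)\mid u|_A\in S^nL\}.
\end{align*}
\end{lemma}

\begin{proof}
The space $Y$ is a principal $T/A$-bundle over $BT=(\mathbb{CP}^\infty)^p$. The base has only even cells, and its skeleta are $C$-invariant. Let $\Phi^s\subset\mathcal{C}$ consist of the cochains that vanish over the $(2s-2)$-skeleton, so that $\Phi^s=\mathcal{C}$ for $s\leq0$. This filtration gives the Leray--Serre spectral sequence, reindexed. Thus
\[
H^{2s+k}(\Phi^s/\Phi^{s+1})=S^sU\otimes\Lambda^kJ,
\]
and the first differential is the Koszul differential. Let $W$ be Deligne's d\'ecalage of $\Phi$ \cite[1.3.3--1.3.4]{deligne-1971}:
\[
W_n^m=\{x\in\mathcal{C}^m\mid x\in\Phi^{m-n},\ dx\in\Phi^{m-n+1}\}.
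\]
The natural map from $\gr_n$ to the complex with terms $H^m(\Phi^{m-n}/\Phi^{m-n+1})$ is a quasi-isomorphism. The latter complex is \eqref{equation:4.1} for $n\geq0$ and is zero for $n<0$. The filtration $W$ is exhaustive, and it is complete because $\Phi$ is. Hence $W_{-1}$ is acyclic.

The cohomology of the Koszul complex is
\begin{equation}\label{equation:4.2}
H^{2n-k}(\gr_n)=\Lambda^kM_0\otimes S^{n-k}L,
\end{equation}
which vanishes unless $0\leq k\leq r-1\leq 2$. So $W_n$ has cohomology only in degrees $\leq 2n$, and $\mathcal{C}/W_n$ only in degrees $\geq 2n$. The space $H^{2n}(W_n)=H^{2n}(\gr_n)$ has the dimension of $S^nL$. Its image in $H^{2n}(A)$ contains $S^nL$, because classes of degree $2n$ coming from $BT$ are represented in $\Phi^n$. Hence it maps isomorphically onto $S^nL$. The last two formulas follow from the long exact sequence of $W_n\subset\mathcal{C}$, since $H^m(C;\mathcal{C}/W_n)$ is zero for $m<2n$ and is $H^{2n}(\mathcal{C}/W_n)^C$ for $m=2n$.
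\end{proof}

Each group $s_j(C)$ fixes a point of $ET$, so $s_j^*$ is induced by an equivariant chain map $\mathcal{C}\to\F$. Therefore $f_u$ is defined, compatibly, for $u$ in $H^m(C;W_n)$ and for $u$ in the Tate hypercohomology $\hat H^m(C;W_n)$. Let $\mathcal{P}_n\subset\F[t]$ be the space of polynomials of degree at most $n$.

\begin{lemma}\label{lemma:4.3}
Let $0\leq n\leq p-1$. For all $m$, the space $\hat H^m(C;\gr_n)$ has dimension one, and $f$ maps $\hat H^m(C;W_n)$ isomorphically onto $\mathcal{P}_n$. The map $f:H^m(C;W_n)\to\mathcal{P}_n$ is bijective for $m>2n$. If $n\geq1$, it is surjective for $m=2n-1$, and there is an exact sequence
\begin{equation}\label{equation:4.3}
0\to(S^nL)_C\xrightarrow{\ \tr\ }H^{2n}(C;W_n)\xrightarrow{\ f\ }\mathcal{P}_n\to0.
\end{equation}
\end{lemma}

\begin{proof}
The case $n=0$ is clear, since $W_0\simeq\F$. Let $n\geq1$. For $1\leq k\leq p-1$, the modules $S^kU$ and $\Lambda^kU$ are free. So all terms of \eqref{equation:4.1} except $\Lambda^nJ$ are free. The module $J$ is isomorphic to the augmentation ideal of $U$, which gives exact sequences
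\[
0\to\Lambda^kJ\to\Lambda^kU\to\Lambda^{k-1}J\to0.
\]
By dimension shifting, $\hat H^m(C;\gr_n)$ has dimension one. Hence $\dim\hat H^m(C;W_n)\leq n+1$.

By Lemma~\ref{lemma:4.2}, the classes $a^{n-k}b^k$ lie in $H^{2n}(C;W_n)$, and the classes $x_aa^{n-1}$ and $x_ba^{n-k}b^{k-1}$ lie in $H^{2n-1}(C;W_n)$. In both degrees their polynomials are $1,t,\dots,t^n$. So for $m=2n-1,2n$, the map $f$ identifies $\hat H^m(C;W_n)$ with $\mathcal{P}_n$, and $H^m(C;W_n)\to\hat H^m(C;W_n)$ is surjective. The identification extends to all $m$, because multiplication by $a$ is bijective on Tate cohomology.

Now consider the norm sequence
\[
\cdots\to\hat H^{m-1}(C;W_n)\to H^m(\F\otimes^{\mathbf L}_{\F[C]}W_n)\to H^m(C;W_n)\to\hat H^m(C;W_n)\to\cdots.
\]
The second term is zero for $m>2n$. For $m=2n$ it is $(S^nL)_C$, and the map out of it is the transfer. That map is injective, by the surjectivity just proved in degree $2n-1$. The remaining assertions follow.
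\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:4.1}]
By \eqref{equation:4.3}, the composite
\[
(S^nL)_C\oplus\F\{a^n,\dots,b^n\}\to\Ch^n(\Gamma)\xrightarrow{\ cl\ }H^{2n}(C;W_n)
\]
is bijective. The first map is surjective by Lemma~\ref{lemma:3.2}. So both maps are bijective, which gives (1) and (2).

Let $r=2$. Then $H^{2n-1}(C;\gr_n)\cong(S^{n-1}L)^C=\F\{b^{n-1}\}$ by \eqref{equation:4.2}, while $H^{2n-1}(C;W_{n-1})\cong\mathcal{P}_{n-1}$. So $H^{2n-1}(\Gamma)=H^{2n-1}(C;W_n)$ has dimension at most $n+1$. As $f$ maps it onto $\mathcal{P}_n$, we obtain (3).

Let $r=3$ and $n\geq2$. The map $H^{2n-1}(C;W_{n-1})\to H^{2n-1}(C;W_n)$ is injective, because $f$ is injective on its source. Therefore
\begin{equation}\label{equation:4.4}
H^{2n-2}(\Gamma)=H^{2n-2}(C;W_n)\to H^{2n-2}(C;\gr_n)=H^{2n-2}(\gr_n)^C
\end{equation}
is surjective. Since $H^{2n-2}(\gr_n)=H^{2n-2}(A)/S^{n-1}L$, this is (4).

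Finally, let $r=3$ and $n=p-1$. By \eqref{equation:4.2} and Lemma~\ref{lemma:3.3}(2), the modules $H^{2n-1}(\gr_n)$ and $H^{2n}(\gr_n)$ are free. So the nonzero space $\hat H^{2n-2}(C;\gr_n)$ equals $\hat H^0(C;H^{2n-2}(\gr_n))$, a quotient of the target of \eqref{equation:4.4}. Choose $u\in H^{2n-2}(\Gamma)$ with nonzero image in it. The class of $u$ in $\hat H^{2n-2}(C;W_n)\cong\mathcal{P}_n$ does not come from $\hat H^{2n-2}(C;W_{n-1})\cong\mathcal{P}_{n-1}$. This proves (5).
\end{proof}

Let $G$ be the kernel of a surjective character $e$ of $\Gamma$. Combining Proposition~\ref{proposition:4.1}(1) with \eqref{equation:2.1} and \eqref{equation:2.2}, we obtain
\begin{equation}\label{equation:4.5}
\K^n(G)=\frac{\Ch^n(\Gamma)\cap eH^{2n-2}(\Gamma)}{e\,\Ch^{n-1}(\Gamma)}\qquad(2\leq n\leq p-1).
\end{equation}

To evaluate this for $r=3$, we use the automorphism $\iota$ of $\Gamma$ that inverts $A$ and fixes $C$. It acts on $\tr(S^nL)$ by $(-1)^n$ and on $a^lb^k$ by $(-1)^k$. On the two summands of
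\[
H^{2n-2}(A)=S^{n-1}L\oplus\omega S^{n-2}L
\]
it acts by $(-1)^{n-1}$ and $(-1)^n$. For $2\leq n\leq p-1$, let $X_n\subset H^{2n-2}(\Gamma_3)$ be the $(-1)^n$-eigenspace. Each $w\in X_n$ restricts to $\omega\,v(w)$ with $v(w)\in R_{n-2}$. Parts (2) and (4) of Proposition~\ref{proposition:4.1} give
\begin{equation}\label{equation:4.6}
H^{2n-2}(\Gamma_3)=\Ch^{n-1}(\Gamma_3)+X_n,\qquad v(X_n)=R_{n-2}.
\end{equation}

\section{The mod $p$ cycle map for $P$}\label{section:5}

In this section $p\geq5$, $\Gamma=\Gamma_3$ and $e=c_1-a$, so that $P=\ker e$. The classes $a$ and $c_1$ restrict to zero in $H^2(A)$. By Proposition~\ref{proposition:4.1}(2), multiplication by either of them maps $H^{2n-2}(\Gamma)$ into $\Ch^n(\Gamma)$ for $n\leq p-1$.

\begin{proposition}\label{proposition:5.1}
Let $2\leq n\leq p-1$ and $w\in X_n$. Then $c_1w=0$, and the following are equivalent:
\[
\mathrm{(i)}\ \ aw\in e\,\Ch^{n-1}(\Gamma),\qquad
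\mathrm{(ii)}\ \ aw\in a\,\Ch^{n-1}(\Gamma),\qquad
\mathrm{(iii)}\ \ v(w)\in bR.
\]
\end{proposition}

\begin{proof}
The class $c_1w\in\Ch^n(\Gamma)$ has polynomial zero, so it lies in $\tr(S^nL)$. But $\iota$ acts on it by $(-1)^{n+1}$. Hence $c_1w=0$.

Both $a$ and $e$ annihilate transfers, and $ea=-a^2$. So $e\,\Ch^{n-1}(\Gamma)$ and $a\,\Ch^{n-1}(\Gamma)$ are spanned by the monomials divisible by $a^2$, together with
\[
eb^{n-1}=\tr(zb^{n-1})-ab^{n-1}\qquad\text{and}\qquad ab^{n-1},
\]
respectively. The coefficient of $ab^{n-1}$ in $aw$ is zero, since $\iota$ acts on $aw$ by $(-1)^n$. Thus each of (i) and (ii) is equivalent to $aw\in a^2\F[a,b]$.

To compare (ii) with (iii), consider the spectral sequence
\[
E_2^{s,t}=H^s(C;H^t(A))\Longrightarrow H^{s+t}(\Gamma),
\]
and let $F^s$ be the associated filtration. Multiplication by $a$ from $E_k^{s,t}$ to $E_k^{s+2,t}$ is surjective for $s\geq0$ and injective for $s\geq k-1$. This is periodicity for $k=2$, and follows for all $k$ by induction. Hence $F^{s+2}=aF^s$. By Proposition~\ref{proposition:4.1}(2),
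\[
F^3H^{2n}(\Gamma)=aF^1H^{2n-2}(\Gamma)\subset a\,\Ch^{n-1}(\Gamma).
\]
On the other hand, $a^2\F[a,b]\subset F^3$. So (ii) holds if and only if $aw\in F^3$, that is, if and only if $a\omega\,v(w)$ lies in the image of
\[
d_2:E_2^{0,2n-1}\to E_2^{2,2n-2}.
\]

We compute this image with Lemma~\ref{lemma:3.3}(3). The classes $b$ and $x_b$ are permanent cycles. So is $\omega$, by \eqref{equation:4.6}, and hence so is its Bockstein $\theta$. We have $d_2q=a(\alpha\theta+\gamma x_bb)$ for some $\alpha,\gamma\in\F$. For $\rho\in R$, write $\rho'=\partial\rho/\partial q$. Then
\begin{equation}\label{equation:5.1}
d_2(x_b\rho)=-\alpha\,a\omega b\rho',\qquad d_2(\theta\rho)=\gamma\,a\omega b^2\rho'.
\end{equation}
For $v\in R_{n-2}$, the element $a\omega v$ is zero in $E_2$ exactly when $v\in NS^{n-2}L$. Such norms lie in $R_{n-2}\cap DS\subset bR$. Together with \eqref{equation:5.1}, this shows that (ii) implies (iii). The converse also follows from \eqref{equation:5.1}, provided that $\alpha\neq0$: every element of $R_{n-3}$ has the form $\rho'$, since the exponents involved are less than $p$.

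It remains to prove that $\alpha\neq 0$. From $D(yz)=y^2+bz+by$ and $D(bz)=by$, we get $q\equiv-3bz$ modulo $DS$. Hence $bc_1=\tr(bz)=-\frac13\tr(q)$. By Lemma~\ref{lemma:3.3}(1) and Proposition~\ref{proposition:4.1}(1),
\begin{equation}\label{equation:5.2}
bc_1\notin a\,\Ch^1(\Gamma),\qquad b^2c_1=0.
\end{equation}
The class $c_1$ lies in $F^1$. Multiplication by $b$ from $E_2^{1,1}$ to $E_2^{1,3}$ is zero, because
\[
x_bb=D(x_by),\qquad x_yb=D(x_yy-x_bz-x_by).
\]
So $bc_1\in F^2H^4(\Gamma)=aH^2(\Gamma)$. As $bc_1$ is fixed by $\iota$, we can write $bc_1=aw_0$ with $w_0\in X_2$. By \eqref{equation:5.2}, $w_0\notin\Ch^1(\Gamma)$, so $v(w_0)$ is a nonzero constant. Also $abw_0=0$ by \eqref{equation:5.2}. Therefore $a\omega b$ lies in the image of $d_2$. It is nonzero in $E_2^{2,4}$, since $NL=0$ for $p\geq5$. For $n=3$, the image of $d_2$ is spanned by $\alpha\,a\omega b$, by \eqref{equation:5.1}. Hence $\alpha\neq0$.
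\end{proof}

By \eqref{equation:4.5}, \eqref{equation:4.6} and Proposition~\ref{proposition:5.1}, the map $w\mapsto ew=-aw$ induces an isomorphism
\begin{equation}\label{equation:5.3}
R_{n-2}/bR_{n-3}\cong\K^n(P)\qquad(2\leq n\leq p-1).
\end{equation}
In this range, $\K^n(P)$ is therefore zero for odd $n$ and has dimension one for even $n$. Let $\kappa_n$ be a generator for even $n$. The proof shows that we may take $\kappa_2=bc_1=ab$ in $\Ch^2(P)$.

\begin{proposition}\label{proposition:5.2}
The kernel $\K^*(P)$ is the free $\F[c_p]$-module on $\kappa_2,\kappa_4,\dots,\kappa_{p-1}$.
\end{proposition}

\begin{proof}
Let $Z=\langle\xi\rangle$ be the center of $P$, and let $\zeta\in\Ch^1(Z)$ be its tautological character. On $\Ch^*(P)$ and on $\Ch^*(\Gamma)$, define operators $\partial_j$ of degree $-j$ by
\[
\mu^*(x)=\sum_j\zeta^j\otimes\partial_jx,
\]
where $\mu$ is multiplication by $Z$. They commute with restriction and preserve $\K^*(P)$. Associativity of $\mu$ gives $\partial_1\partial_{j-1}=j\partial_j$.

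We first show that $\partial_1\K^p(P)=0$. For $x\in\Ch^{p-1}(\Gamma)$, let $\ell(x)$ be the coefficient of $t^{p-1}$ in $f_x$. Since $f_{eu}=-f_u$, the functional $\ell$ vanishes on $e\,\Ch^{p-2}(\Gamma)$, and so it descends to $\Ch^{p-1}(P)$. If $u$ is as in Proposition~\ref{proposition:4.1}(5), then $\ell(eu)\neq0$. So $\ell$ is injective on the line $\K^{p-1}(P)$.

On the other hand, $\ell\partial_1$ vanishes on the generators of $\Ch^p(\Gamma)$ given by Lemma~\ref{lemma:3.2}. Indeed, $\partial_1$ kills monomials in $a$ and $b$ and sends transfers to transfers. Also $\partial_1c_p=c_{p-1}(V)$, whose polynomial is constant because each $s_j^*V$ is the regular representation. Thus $\partial_1\K^p(P)=0$. With \eqref{equation:5.3}, we conclude that $\partial_1\K^{n+1}(P)=0$ for $n=2,4,\dots,p-1$.

By Lemma~\ref{lemma:2.2}, an element $x\in\K^i(P)$ is determined by the elements $\partial_{i-n}x\in\K^n(P)$ for $n=2,4,\dots,p-1$. If $p$ does not divide $i-n$, then $\partial_{i-n}x\in\partial_1\K^{n+1}(P)=0$. So $\K^i(P)$ has dimension at most one, and it is zero unless $i=n+kp$ with $n\in\{2,4,\dots,p-1\}$ and $k\geq0$.

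Finally, $c_p$ is not a zero divisor, by the argument of Broto and Henn \cite{broto-henn-1993}. Namely, if $x\neq0$ and $j$ is maximal with $\partial_jx\neq0$, then $\partial_{j+p}(c_px)=\partial_jx\neq0$, because $\partial_pc_p=1$. Hence $c_p^k\kappa_n\neq0$ for all $k$.
\end{proof}

\section{The mod $p$ cycle map for the other groups of order at most $p^4$}\label{section:6}

The next proposition, together with Proposition~\ref{proposition:5.2}, proves Theorem~\ref{theorem:1.2}.

\begin{proposition}\label{proposition:6.1}
Let $G$ be a $p$-group of order at most $p^4$, and assume that $G\not\cong P$ if $p\geq5$. Then $\K^*(G)=0$.
\end{proposition}

\begin{proof}
We may assume that $G$ is nonabelian. By Lemma~\ref{lemma:2.2}, it suffices to show that $\K^n(G)=0$ for $2\leq n\leq p-1$.

Suppose first that the center of $G$ is cyclic. Write $G=\ker e$ as in Lemma~\ref{lemma:3.1}. We apply \eqref{equation:4.5} in four cases.

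If $r=2$, then $H^{2n-2}(A)=S^{n-1}L$. So $H^{2n-2}(\Gamma)=\Ch^{n-1}(\Gamma)$, and $\K^n(G)=0$.

Let $r=3$ and $e|_A\neq0$ in $L$. If $eu\in\Ch^n(\Gamma)$, then $e|_A\cdot u|_A\in S^nL$. This forces $u|_A\in S^{n-1}L$, so $u\in\Ch^{n-1}(\Gamma)$. Again $\K^n(G)=0$.

Let $r=3$, $e|_A=0$ in $L$, and $p\geq5$. By \eqref{equation:3.1}, $e=c_1-\lambda a$, and $\lambda=0$ because $G\not\cong P$. Then $eX_n=0$ by Proposition~\ref{proposition:5.1}, and $\K^n(G)=0$ by \eqref{equation:4.6}.

Let $r=p=3$ and $e|_A=0$ in $L$. Then $n=2$ and $e=c_1-b-\lambda a$. The automorphism of $\Gamma$ that fixes $A$ and sends $g$ to $hg$ fixes $c_1$ and $a$, and sends $b$ to $b+a$. So we may assume that $\lambda=0$. Then $eX_2$ lies in the $(-1)$-eigenspace of $\iota$ on $\Ch^2(\Gamma)$, which is spanned by $ab=-ea$. Hence $\K^2(G)=0$ by \eqref{equation:4.6}.

Now suppose that the center is not cyclic. Take $Z_0$ and $\chi$ as in the proof of Lemma~\ref{lemma:2.2}. The group $\bar G=G/Z_0$ is nonabelian of order $p^3$, so $\K^*(\bar G)=0$ by the first part. The character $p\chi$ descends to a character $\psi$ of $\bar G$. The projection and $\chi$ identify $G$ with the kernel of $\psi-p\sigma$ on $\bar G\times\Gm$, where $\sigma$ is the standard character of $\Gm$. By \eqref{equation:2.1} and \eqref{equation:2.2},
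\[
\Ch^*(G)=\bigl(\Ch^*(\bar G)/(\psi)\bigr)[\sigma],\qquad
\bigl(H^*(\bar G)/(\psi)\bigr)[\sigma]\subset H^*(G).
\]
It is thus enough to prove that
\[
\Ch^n(\bar G)\cap\psi H^{2n-2}(\bar G)=\psi\,\Ch^{n-1}(\bar G)\qquad(2\leq n\leq p-1).
\]
We may assume that $\psi\neq0$. Apply Lemma~\ref{lemma:3.1} to $\bar G$ with $B=\ker\psi$. Then $\bar G\subset\Gamma_2$, and $\psi$ is a nonzero multiple of $a$. Let $u\in H^{2n-2}(\bar G)$ satisfy $au\in\Ch^n(\bar G)$. Then $au$ is restricted from $\Gamma_2$, so $a\,\delta(u)=\delta(au)=0$. Hence $f_{\delta(u)}=0$, and $\delta(u)=0$ by Proposition~\ref{proposition:4.1}(3). So $u$ is restricted from $H^{2n-2}(\Gamma_2)=\Ch^{n-1}(\Gamma_2)$, as required.
\end{proof}

\section{The mod $p$ cycle map for $Q$}\label{section:7}

It remains to prove Theorem~\ref{theorem:1.3}. Let $\tilde Q=(\Z/p^2)^3$ with the product
\[
(k,l,m)(k',l',m')=(k+k',\,l+l',\,m+m'+kl').
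\]
The group $Q$ is obtained by reducing $m$ modulo $p$. Reducing all three coordinates gives the extraspecial group $E=p_+^{1+2}$.

By \eqref{equation:3.1}, the kernel of $c_1$ on $\Gamma_2$ is the semidirect product of $C$ with the group dual to $L=\F\{z,b\}$. We identify it with $E$ in such a way that $E\cap A$ is the subgroup $k=0$, and $b$ and $z$ are the characters $\xi^l$ and $\xi^m$ of this subgroup. Let $\tau\in\Ch^2(Q)$ be the pull-back of $\tr(z^2)$ along $Q\to E\subset\Gamma_2$. Let $\sigma_1,\sigma_2$ be the characters of $Q$ of order $p^2$ given by $k$ and $l$.

\begin{proposition}\label{proposition:7.1}
For every $i\geq2$, the class $\tau\sigma_1^{i-2}$ is a nonzero element of $\K^i(Q)$.
\end{proposition}

\begin{proof}
The projection to $E$ and the characters $\sigma_1,\sigma_2$ embed $Q$ in $E\times\Gm^2$. The image is the common kernel of $\pm a-p\sigma_1$ and $b-p\sigma_2$. Applying \eqref{equation:2.1} three times, we obtain
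\[
\Ch^*(Q)=\bigl(\Ch^*(\Gamma_2)/(a,b,c_1)\bigr)[\sigma_1,\sigma_2].
\]
In $\Ch^2(\Gamma_2)$ we have $ac_1=c_1^2=0$ by the projection formula. Also $bc_1=\tr(bz)=0$, because $2bz=D(z^2-bz)$. So the ideal $(a,b,c_1)$ is spanned in degree two by $a^2$, $ab$ and $b^2$. Since $DS^2L\subset bL$, the element $z^2$ is nonzero in $(S^2L)_C$. By Proposition~\ref{proposition:4.1}(1), $\tr(z^2)$ does not lie in this ideal. Hence $\tau\sigma_1^{i-2}\neq0$.

We now show that $cl(\tau)=0$. Let $B\subset Q$ be the subgroup where $p$ divides $k$. Then $\tau=\tr_B^Q(z^2)$. Moreover $\tr_B^Q(z)=0$, since $c_1$ is trivial on $E$. Let $\eta\in H^2(Q)$ be the class of the central extension $\tilde Q\to Q$. If we lift $m$ to $\tilde m\in\{0,\dots,p-1\}$, then $\eta|_B$ is represented by the cocycle
\[
\frac{\tilde m+\tilde m'-\widetilde{m+m'}}{p}+\frac{k}{p}\,l'.
\]
The first summand represents the Bockstein of $m$, which is $z$. The second is the cup product of two classes of degree one, so its square is zero in cohomology. Thus $(\eta|_B-z)^2=0$ in $H^4(B)$. By the projection formula,
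\[
cl(\tau)=\tr_B^Q\bigl(2z\,\eta|_B-(\eta|_B)^2\bigr)=2\eta\,\tr_B^Q(z)-p\,\eta^2=0.\qedhere
\]
\end{proof}

\end{document}
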